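\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sR}{\mathscr R}
\newcommand{\sT}{\mathscr T}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
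\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Et}{Et}
\DeclareMathOperator{\sit}{Site}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{\'Etal\'e Realization for Non-\'Etale Geometric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi proved that small stacks over an \'etale topological, differentiable, or localic stack are equivalent to local homeomorphisms into it. We treat stacks which are not \'etale. For every open groupoid, in particular for every Lie groupoid, and every finite $n$, we construct a small site whose $n$-stacks are the $n$-truncated local homeomorphisms into the quotient stack. We then determine exactly when these are also the $n$-stacks on the topos of small sheaves. The obstruction lies in the Vietoris--Rips complexes of the source fibers, and for Lie groupoids it consists of vanishing cycles. For differentiable stacks we also settle the case $n=\infty$. If the isotropy groups have dimension at most $d$, then all levels are decided by the level $n=d-1$, except when $d\in\{0,1,3,7\}$, where one takes $n=d$. These bounds are optimal.
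\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article determines how far the \'etal\'e space construction extends beyond \'etale stacks. We consider all differentiable stacks, and all topological and localic stacks presented by an open groupoid. We describe the local homeomorphisms into such a stack as the stacks on an explicit site, and we give a necessary and sufficient condition for all of them to be \'etal\'e realizations of small stacks.

Let $\X=[\G]$ be the stack presented by a topological, localic, or Lie groupoid. Its \emph{small sheaves} form the topos $\Sh(\X)=\B\G$ of equivariant sheaves of sets, and a \emph{small stack} over $\X$ is a stack on this topos. Let $\St_n(\X)$ consist of the small stacks of $n$-groupoids, and $\Et_n(\X)$ of the $n$-truncated local homeomorphisms into $\X$. \'Etal\'e realization is a functor
$$L_n:\St_n(\X)\longrightarrow \Et_n(\X),\qquad 0\le n\le\infty .$$
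The main theorem of Carchedi's paper \cite{Car} says that $L_1$ is an equivalence when $\X$ is \'etale. In \cite{Car2} he extended the construction to $\infty$-stacks and to higher \'etale stacks. In both works the base is \'etale, so that its isotropy groups are discrete. This leaves out most quotients by actions of Lie groups and of topological groups.

Some hypothesis is needed. The topos $\Sh(BS^1)$ is the category of sets, so no small stack realizes the local homeomorphism $B\RR\to BS^1$. This is the same phenomenon that separates the equivariant derived category from the derived category of equivariant sheaves \cite{BL}. On the other hand, we will see that $L_1$ is an equivalence for $[\mathbb C^2/SU(2)]$, and for the quotient of any space by a profinite group. To our knowledge, no criterion separating such cases was known.

\subsection{Vanishing cycles and isotropy}
The example of $BS^1$ suggests that the obstruction is the fundamental group of the isotropy groups. This is correct for proper Lie groupoids, but not in general. Let $\RR^2$ act by translations on $S^2=\RR^2\cup\{\infty\}$. All isotropy groups are contractible. However, if $y\in\RR^2$ and $U$ is a disk around $\infty$, the translations carrying $y$ into $U$ form an annulus. A loop around this annulus can be pushed as close to $\infty$ as we like, and still cannot be contracted within $U$. It turns out that $L_1$ is not an equivalence here.

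For a Lie groupoid $\G$, a point $y\in\G_0$ and an open set $U\subseteq \G_0$, put
$$\G(y,U)=s^{-1}(y)\cap t^{-1}(U).$$
Call a map \emph{$n$-trivial} if it is trivial on $\pi_k$ for all integers $1\le k\le n$ and all base points. The absence of vanishing cycles at $x\in\G_0$ is the following condition.
\begin{itemize}
\item[$(V_n)$] Every open $U\ni x$ contains an open $V\ni x$ such that $\G(y,V)\to\G(y,U)$ is $n$-trivial for all $y\in\G_0$.
\end{itemize}

For topological groupoids, paths in the source fibers are not the right tool: the groups $\QQ$ and $\QQ/\ZZ$ are both totally disconnected, and they behave differently. Given an open $W\subseteq\G_1$, we use instead the \emph{Rips complex} $R_W(y)$. This is the simplicial set whose $k$-simplices are the tuples $(h_0,\dots,h_k)$ of arrows with source $y$ such that $h_ih_j^{-1}\in W$ for all $i,j$.

Complexes of this kind go back to Vietoris, and were used by van Est \cite{vE} to study local groups; see \cite{FM} for related simplicial methods for local Lie groupoids. We assemble them into equivariant stacks. This extends Moerdijk's construction of equivariant sheaves from open subgroupoids \cite{Moe}.

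\subsection{Organization and main results}
Section \ref{sec:small} defines $L_n$ for an arbitrary geometric stack. We show there that $L_1$ is always fully faithful, and we identify its image.

In Section \ref{sec:site}, we enlarge the small site used in \cite{Car} and obtain an \'etal\'e space theorem with no \'etale hypothesis. A groupoid is \emph{open} if its source map is open.

\begin{thm}\label{A}
Let $\G$ be a Lie groupoid, or an open topological or localic groupoid, and let $0\le n<\infty$. There is an explicit site $\sit_n(\G)$, whose objects are the open subsets of $\G_1$, such that $\Et_n([\G])$ is equivalent to the $(n+1,1)$-category of $n$-stacks on $\sit_n(\G)$.
\end{thm}

Section \ref{sec:crit} uses this site to decide when $L_n$ is an equivalence. We state the topological case here; the localic case is included in Theorem \ref{thm:crit}.

\begin{thm}\label{Bthm}
Let $\G$ be an open topological groupoid and $1\le n<\infty$. Then $L_n$ is an equivalence for $[\G]$ if and only if, for each $x\in\G_0$, every open $W\ni\one_x$ contains an open $W'\ni\one_x$ such that $R_{W'}(y)\to R_W(y)$ is $n$-trivial for all $y\in\G_0$.
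\end{thm}

Section \ref{sec:diff} gives the complete answer for differentiable stacks.

\begin{thm}\label{Cthm}
Let $\G$ be any Lie groupoid and $1\le n\le\infty$. Then $L_n$ is an equivalence for $[\G]$ if and only if $(V_n)$ holds at every point of $\G_0$.
\end{thm}

For example, if $\G$ is proper, then $L_1$ is an equivalence exactly when the identity components of all isotropy groups are simply connected. We also find the exact level at which the hierarchy of conditions stabilizes. Put
$$\nu(d)=\begin{cases} d& \text{if } d\in\{0,1,3,7\},\\ d-1&\text{otherwise.}\end{cases}$$

\begin{thm}\label{Dthm}
Let $\X$ be a differentiable stack whose isotropy groups have dimension at most $d$. If $L_{\nu(d)}$ is an equivalence, then $L_n$ is an equivalence for all $n\le\infty$. For every $d\ge1$, this becomes false if $\nu(d)$ is replaced by $\nu(d)-1$.
\end{thm}

As $L_0$ is always an equivalence, the known theorem for \'etale differentiable stacks is the case $d=0$. The exceptional dimensions come from Adams' theorem on the Hopf invariant.

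Section \ref{sec:ex} contains the examples which prove optimality. It also shows that Theorem \ref{Bthm} is false for non-open groupoids, and false for $n=\infty$. We do not give a geometric criterion in those two situations. Two technical proofs are placed in appendices.

\section{Small Stacks over Geometric Stacks}\label{sec:small}

\subsection{Conventions and notation}
The category $S$ of \emph{spaces} is that of topological spaces, locales, or smooth manifolds. Manifolds have constant finite dimension and, as in \cite{Car}, need not be Hausdorff or paracompact. A \emph{prestack} is a presheaf of $\infty$-groupoids on $S$, with values in a larger universe. Stacks on $S$ are taken with respect to open covers. An $S$-groupoid $\G$ (a Lie groupoid, in the smooth case) has a nerve $\G_\bullet$. We write $|\G|$ for its colimit in prestacks and $[\G]$ for the stackification of $|\G|$. Stacks of this form are called \emph{geometric}, and $p:\G_0\to[\G]$ denotes the atlas.

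We use the language of \cite{HTT}. For an $\infty$-topos $\E$, we write $\E_{\le n}$ for the $n$-truncated objects and $\tau_n$ for truncation. The word \emph{sheaf} is reserved for $0$-truncated objects, and \emph{$n$-stack} means $n$-truncated stack. An \emph{epimorphism} is an effective epimorphism, and a family of maps \emph{covers} if it is jointly epimorphic. We will repeatedly use the following test: a truncated map is an equivalence if it and all its iterated diagonals are epimorphisms.

For a space $T$, let $\St_\infty(T)$ be the $\infty$-topos of stacks on the open subsets of $T$. We do not hypercomplete. For a prestack $\Z$, put
$$\E(\Z)=\lim_{T\to\Z}\St_\infty(T),$$
the limit being taken along inverse image functors. For $F\in\E(\Z)$ and $\Z'\to\Z$, we denote by $F(\Z')$ the $\infty$-groupoid of global sections of $F|_{\Z'}$. Both $\E(-)$ and $F(-)$ send colimits of prestacks to limits and are invariant under stackification. In particular, for $\X=[\G]$,
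\begin{equation}\label{eq:E}
\E(\X)\simeq\lim_{[k]\in\Delta}\St_\infty(\G_k).
\end{equation}
This is an $\infty$-topos \cite[6.3.2.3]{HTT}, the inverse image functor $p^*$ is conservative, and $\E(\X)_{\le0}=\B\G$. Two sections $a,b\in F(\Z)$ have a \emph{path object} in $\E(\Z)$, which is $(n-1)$-truncated if $F$ is $n$-truncated.

\subsection{Local homeomorphisms}
For $F\in\St_\infty(T)$, let $\underline F\to T$ be the stack on $S/T$ given by $T'\mapsto F(T')$. If $F$ is a sheaf, this is its \'etal\'e space.

\begin{dfn}
A map of stacks $\Y\to\X$ is a \textbf{local homeomorphism} if its pullback to every space $T$ has the form $\underline F\to T$. The $n$-truncated local homeomorphisms span a full subcategory $\Et_n(\X)$ of stacks over $\X$.
\end{dfn}

\begin{prop}
For $0\le n\le\infty$ there is a canonical equivalence $\E(\X)_{\le n}\simeq\Et_n(\X)$.
\end{prop}

\begin{proof}
Let $j_!$ be the colimit preserving functor from $\St_\infty(T)$ to stacks on $S/T$ which sends an open subset to itself. For $g:T'\to T$, let $r_g$ be restriction to the open subsets of $T'$. It commutes with stackification, so it preserves colimits. The functors $r_gj_!$ and $g^*$ agree on open subsets, hence everywhere. Thus $j_!F=\underline F$, and $j_!$ is left exact and compatible with pullback. It is fully faithful because its right adjoint is $r_{id}$. Now take the limit over $T\to\X$, using descent for stacks over $\X$.
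\end{proof}

From now on we identify $\Et_n(\X)$ with $\E(\X)_{\le n}$.

\begin{rmk}
For \'etale stacks and for differentiable stacks, $\Et_1(\X)$ consists of the maps presented by homomorphisms $\h\to\G$ which are local homeomorphisms on objects and on arrows, as in \cite{Car}. Indeed, given $\Y\in\Et_1(\X)$, an \'etale atlas $\h_0$ of $\G_0\times_\X\Y$ yields such a presentation. Conversely, $\G_0\times_\X[\h]$ is the quotient of $\G_1\times_{\G_0}\h_0$ by $\h$. Local sections of $\G_1\times_{\G_0}\h_0\to\G_0$ form an \'etale atlas of this quotient, and the atlas is \'etale over $\G_0$.
\end{rmk}

\subsection{The \'etal\'e realization functor}
Let $\sC\subseteq\B\G$ be a small generating full subcategory closed under finite limits, with the topology of epimorphic families.

\begin{dfn}
The $\infty$-topos $\St_\infty(\X)$ of \textbf{small stacks} over $\X$ is that of stacks on $\sC$. The inclusion of $\sC$ in $\E(\X)$ extends to a left exact, colimit preserving functor $L:\St_\infty(\X)\to\E(\X)$, the \textbf{\'etal\'e realization}. Its right adjoint is denoted by $\Gamma$, and its restriction to $n$-truncated objects by $L_n:\St_n(\X)\to\Et_n(\X)$.
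\end{dfn}

Thus $\St_\infty(\X)$ is the $1$-localic $\infty$-topos associated with $\B\G$, and nothing depends on $\sC$ \cite[\S6.4.5]{HTT}. The functor $L_0$ is an equivalence. If $L_n$ is an equivalence, then so is $L_k$ for $k\le n$. For \'etale $\X$, the functor $L_1$ is the one studied in \cite{Car}.

We need the following form of the comparison lemma. It is standard, and a proof is included in Appendix \ref{app:A}.

\begin{lem}\label{lem:comp}
Let $\E$ be an $\infty$-topos and $0\le n<\infty$. Let $\sC\subseteq\E_{\le n}$ be a small full subcategory such that every $n$-truncated object is covered by objects of $\sC$. Give $\sC$ the topology of the families which cover in $\E$. Then $F\mapsto\Hom(-,F)$ is an equivalence from $\E_{\le n}$ to the $n$-stacks on $\sC$.
\end{lem}

\begin{prop}\label{prop:cover}
Let $\X$ be any geometric stack and $1\le n<\infty$.
\begin{itemize}
\item[i)] $L_n$ is an equivalence if and only if every object of $\Et_n(\X)$ is covered by sheaves.
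\item[ii)] If $L_{n-1}$ is an equivalence, for instance if $n=1$, then $L_n$ is fully faithful, and its essential image consists of the objects covered by sheaves.
\end{itemize}
\end{prop}

\begin{proof}
Every small stack is covered by sheaves, hence so is its realization. Together with Lemma \ref{lem:comp}, this proves i).

For ii), let $E\to F$ be an epimorphism in $\Et_n(\X)$ with $E$ a sheaf. For any sheaf $E'$ over $F$, the object $E\times_FE'$ is $(n-1)$-truncated, so it is covered by sheaves. Therefore $\Gamma E\to\Gamma F$ is an epimorphism, and $\Gamma$ preserves the colimit of the \v Cech nerve of $E\to F$. The terms of this nerve are $(n-1)$-truncated, so the counit $L\Gamma F\to F$ is an equivalence. Applying the same reasoning to the realization of an epimorphism $E\to\Z$ in $\St_n(\X)$ shows that the unit $\Z\to\Gamma L\Z$ is an equivalence.
\end{proof}

\subsection{Two general lemmas}
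A map $g:A\to B$ in an $\infty$-topos is \textbf{$n$-trivial} if the maps of homotopy sheaves $\pi_kA\to g^*\pi_kB$ are trivial for $1\le k\le n$. This depends only on $\tau_ng$, and holds if $\tau_ng$ factors through a sheaf. There is a partial converse.

\begin{lem}\label{lem:triv}
If $A_n\to\dots\to A_1\to A_0$ are $n$-trivial maps, then $A_n\to\tau_nA_0$ factors through $\tau_0A_n$.
\end{lem}

\begin{proof}
Let $k\ge1$, and let $g:A\to B$ be trivial on $\pi_k$, with $B$ $k$-truncated. Factor $g$ as $A\to I\to B$, where the fibers of the first map are $(k-1)$-connected and those of the second are $(k-1)$-truncated. The first map is an epimorphism which is surjective on $\pi_k$, and the second is injective on $\pi_k$. So $\pi_kI$ is trivial. Since $I$ is $k$-truncated, it is $(k-1)$-truncated, and $g$ factors through $\tau_{k-1}A$. Apply this to the maps $A_j\to\tau_{n-j+1}A_{j-1}$ for $j=1,\dots,n$.
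\end{proof}

The next lemma produces objects of $\Et_n(\X)$. For prestacks $\Z$ and $\sT$ over $|\G|$, write $\Z_\sT=\sT\times_{|\G|}\Z$.

\begin{lem}\label{lem:univ}
Let $0\le n\le\infty$ and let $\Z\to|\G|$ be a map of prestacks. Suppose we are given $K\in\St_\infty(\G_0)$ and equivalences $\Hom(K|_T,F)\simeq F(\Z_T)$, natural in the space $T\to\G_0$ and in the $n$-stack $F$ on $T$. Then there are $M\in\Et_n(\X)$ and $u\in M(\Z)$ such that $p^*M\simeq\tau_nK$ and evaluation at $u$ gives
$$\Hom(M|_\sT,F)\simeq F(\Z_\sT)$$
for every prestack $\sT\to|\G|$ and every $F\in\E(\sT)_{\le n}$.
\end{lem}

\begin{proof}
Let $P(\sT)$ be the $\infty$-category of pairs $(F,v)$ with $F\in\E(\sT)_{\le n}$ and $v\in F(\Z_\sT)$. Then $P(\sT)=\lim_{T\to\sT}P(T)$. Every map from a space to $|\G|$ factors through $\G_0$. So by hypothesis each $P(T)$ has an initial object, and the transition functors preserve initial objects. Hence each $P(\sT)$ has an initial object, computed termwise. Take $(M,u)$ initial in $P(|\G|)$.
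\end{proof}

\section{The Small Site of an Open Groupoid}\label{sec:site}
In this section and the next, spaces are topological spaces or locales. By \eqref{eq:E}, the results apply to a Lie groupoid through its underlying topological groupoid. We use two facts valid in both categories. The open subsets of a fibered product are unions of open boxes, and open maps and their images are stable under pullback (see \cite{JT} for locales).

\subsection{Neighborhoods of the units}
We regard $\G_k$ as the space of families $(g_{ij})_{0\le i,j\le k}$ of arrows with $g_{ij}g_{jl}=g_{il}$.

\begin{dfn}
For an open $W\subseteq\G_1$, let $N_kW\subseteq\G_k$ be the open subspace on which all $g_{ij}$ lie in $W$. Let $|W|\to|\G|$ be the colimit in prestacks of the simplicial space $N_\bullet W$. Put $U_W=N_0W=\one^{-1}(W)$. A \textbf{unit cover} of $W$ is a family of open subsets $W_i\subseteq W$ such that the $U_{W_i}$ cover $U_W$.
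\end{dfn}

Unit covers define a Grothendieck topology on the poset of open subsets of $\G_1$. Every open $V\subseteq U_W$ equals $U_{W'}$ for $W'=W\cap s^{-1}(V)$.

\begin{lem}\label{lem:spread}
Let $F\in\E(|W|)$ be truncated and let $a\in F(U_W)$. There is a unit cover $(W_i)$ of $W$ such that each $a|_{U_{W_i}}$ extends to an element of $F(|W_i|)$.
\end{lem}

\begin{proof}
On the open subsets $W'\subseteq W$, consider the presheaves $P_k(W')=F(N_kW')$. The total degeneracies $e:U_W\to N_kW$ give a map from the cosimplicial presheaf $P_\bullet$ to the constant one on $P_0$. We claim that each $P_k\to P_0$ becomes an equivalence after stackification for unit covers.

Let $k\ge1$. An open $O\subseteq N_kW$ is a union of boxes $W_1\times_{\G_0}\dots\times_{\G_0}W_k$. For $W''=W\cap W_1\cap\dots\cap W_k$, such a box contains $N_kW''$, and its preimage under $e$ is $U_{W''}$. So $e^{-1}(O)$ is covered by sets $U_{W''}$ with $N_kW''\subseteq O$.

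Now let $K$ be any stack on $N_kW'$. A section of $e^*K$ is locally the restriction of a section of $K$ over some open $O$. By the previous paragraph, the map of presheaves
$$K(N_kW'')\longrightarrow(e^*K)(U_{W''}),\qquad W''\subseteq W',$$
is locally surjective for unit covers. Apply this to $F|_{N_kW}$ and to the iterated path objects of its sections. It follows that $P_k\to P_0$ and all its iterated diagonals are locally surjective. This proves the claim.

The $P_k$ are $n$-truncated for one fixed $n$, so their limit over $\Delta$ can be computed as a finite limit, and it commutes with stackification. This limit is the presheaf $W'\mapsto F(|W'|)$. Hence its map to $P_0$ is locally surjective.
\end{proof}

For a map $Y\to B$ of spaces, let $\langle Y\rangle\subseteq B$ be the sieve it generates. It is the colimit in prestacks of the \v Cech nerve. For sheaves of sets on locales, the following lemma is part of the descent theorem of Joyal and Tierney \cite{JT}.

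\begin{lem}\label{lem:open}
If $f:Y\to B$ is an open surjection and $F$ is an $n$-stack on $B$, with $n<\infty$, then $F(B)\to F(\langle Y\rangle)$ is an equivalence.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=-2$ being trivial. Writing a prestack as a colimit of spaces, the inductive hypothesis gives:
\begin{itemize}
\item[$(*)$] Suppose the pullback of $\Z'\to\Z$ to each space $T$ is the sieve generated by an open surjection onto $T$. Then $P(\Z)\simeq P(\Z')$ for all $P\in\E(\Z)_{\le n-1}$.
\end{itemize}
Let $F'$ be the stack $V\mapsto F(\langle Y\rangle\times_BV)$ on $B$. By $(*)$ applied to path objects, $F\to F'$ is a monomorphism. It remains to see that sections of $F'$ lie locally in its image. After shrinking $B$, consider $\xi\in F(\langle Y\rangle)$.

We can cover $Y$ by open sets $O$ for which there is $a\in F(f(O))$ with $\xi|_O\simeq a|_O$. Let $P\in\E(\langle Y\rangle\times_Bf(O))$ be the path object of $\xi$ and $a$. It has a section over $O$. Apply Lemma \ref{lem:spread} to the groupoid $Y\times_BY\rightrightarrows Y$ and to $W=O\times_BO$. Every unit cover of $W$ is refined by one consisting of sets $O'\times_BO'$, and $|O'\times_BO'|=\langle O'\rangle$. So, after refining our cover of $Y$, we may assume that $P$ has a section over $\langle O\rangle$.

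The inclusion $\langle O\rangle\to\langle Y\rangle\times_Bf(O)$ satisfies the hypothesis of $(*)$. Hence $\xi$ and $a$ agree in $F'(f(O))$. Since the sets $f(O)$ cover $B$, we are done.
\end{proof}

\subsection{Equivariant Rips complexes}
Assume now that $\G$ is open, and fix $0\le n<\infty$.

\begin{dfn}
Let $\cQ_W$ be the poset of open sets $Q\subseteq\G_1$ such that $(h,h')\mapsto hh'^{-1}$ maps $Q\times_{\G_0}Q$ into $W$, the fibered product being taken over $s$. The \textbf{Rips stack} of $W$ is
$$\sR_W=\colim_{Q\in\cQ_W}s(Q)\in\St_\infty(\G_0).$$
\end{dfn}

\begin{prop}\label{prop:m}
There are objects $m_W\in\Et_n(\X)$ with $p^*m_W\simeq\tau_n\sR_W$ and
$$\Hom(m_W,F)\simeq F(|W|)\qquad\text{for }F\in\Et_n(\X).$$
In the topological case, the stalk of $\sR_W$ at $y$ is the homotopy type of $R_W(y)$. All of this is natural in $W$.
\end{prop}

\begin{proof}
The pullback $\G_0\times_{|\G|}N_kW$ is the space $Y_k$ of tuples $(h_0,\dots,h_k)$ of arrows with a common source such that all $h_ih_j^{-1}$ lie in $W$. Thus $\G_0\times_{|\G|}|W|=\colim Y_\bullet$.

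For $Q\in\cQ_W$, the $(k+1)$-fold fibered power $Q^{k+1}$ over $\G_0$ is open in $Y_k$. These open sets cover $Y_k$. Indeed, each condition $h_ih_j^{-1}\in W$ defines a union of boxes. Intersecting these finitely many unions shows that $Y_k$ is covered by boxes $O_0\times_{\G_0}\dots\times_{\G_0}O_k$ such that every $O_i\times_{\G_0}O_j$ is mapped into $W$. Such a box lies in $Q^{k+1}$ for $Q=\bigcup_iO_i\in\cQ_W$.

Given $T\to Y_k$, the poset of those $Q$ for which it factors through $Q^{k+1}$ is closed under binary intersections, so it is empty or contractible. Hence the colimit of the $Q^{k+1}$ in prestacks is a covering sieve of $Y_k$. Taking the colimit over $k$, we obtain maps of prestacks over $\G_0$
\begin{equation}\label{eq:zig}
\colim Y_\bullet\longleftarrow\colim_{Q}\,\langle Q\rangle\longrightarrow\colim_Q s(Q),
\end{equation}
of which the first is inverted by stackification. For $T\to\G_0$ and an $n$-stack $F$ on $T$, Lemma \ref{lem:open} therefore gives
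$$F(|W|_T)\simeq\lim_QF(\langle Q\rangle\times_{\G_0}T)\simeq\lim_QF(s(Q)\times_{\G_0}T)\simeq\Hom(\sR_W|_T,F).$$
Now Lemma \ref{lem:univ} provides $m_W$.

In the topological case, both maps in \eqref{eq:zig} are equivalences when evaluated on the one-point space. Over $y$, the left side gives $R_W(y)$ and the right side gives the stalk of $\sR_W$.
\end{proof}

\subsection{The small site}
\begin{lem}\label{lem:gen}
The objects $m_W$ have the following properties.
\begin{itemize}
\item[i)] Every $F\in\Et_n(\X)$ is covered by maps $m_W\to F$.
\item[ii)] If $(W_i)$ is a unit cover of $W$, then the maps $m_{W_i}\to m_W$ cover.
\item[iii)] If $(F_j\to m_W)$ is a cover in $\Et_n(\X)$, then there is a unit cover $(W_i)$ of $W$ such that each $m_{W_i}\to m_W$ factors through some $F_j$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:spread}, each local section of $p^*F$ extends locally to some $|W|$. So it lies locally in the image of a map $m_W\to F$, which proves i).

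Let $u\in m_W(|W|)$ be the universal section. For ii), let $I\subseteq m_W$ be the union of the images. Then $u$ lies in $I$ over each $U_{W_i}$, hence over $U_W$, hence over $|W|$. So the identity of $m_W$ factors through $I$.

For iii), let $P_j\in\E(|W|)$ be the fiber of $F_j$ over $u$. We can cover $U_W$ by open sets $V$ over which some $P_j$ has a section. Apply Lemma \ref{lem:spread} to $P_j$ and $W\cap s^{-1}(V)$. A section of $P_j$ over $|W_i|$ is precisely a factorization of the required kind.
\end{proof}

\begin{dfn}
The \textbf{small site} $\sit_n(\G)$ has the open subsets of $\G_1$ as objects, and
$$\Hom(W',W)=\Hom(m_{W'},m_W)\simeq m_W(|W'|).$$
A sieve on $W$ is covering if it contains the inclusions of a unit cover.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{lem:gen} ii) and iii), a sieve is covering exactly when it covers in $\E(\X)$. By i), Lemma \ref{lem:comp} applies. The equivalence sends a local homeomorphism $F$ to its stack of sections $W\mapsto F(|W|)$.
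\end{proof}

\begin{rmk}
Suppose that $\G$ is \'etale and $W=\one(U)$. Then $|W|=U$, and $m_W$ is the equivariant sheaf denoted by $m_U$ in \cite{Car}. Every open subset of $\G_1$ has a unit cover by one set of this form. So the site used in \cite{Car} is a dense subsite of ours, and its \'etal\'e space theorem follows.
\end{rmk}

\section{A Criterion for \'Etal\'e Realization}\label{sec:crit}
We can now decide when the small stacks account for all local homeomorphisms.

\begin{thm}\label{thm:crit}
Let $\G$ be an open topological or localic groupoid, and $1\le n<\infty$. The following are equivalent:
\begin{itemize}
\item[i)] $L_n:\St_n([\G])\to\Et_n([\G])$ is an equivalence.
\item[ii)] Every open $W\subseteq\G_1$ has a unit cover $(W_i)$ such that each map $\sR_{W_i}\to\sR_W$ is $n$-trivial.
\end{itemize}
\end{thm}

\begin{proof}
Since $p^*$ is a conservative inverse image functor, $\sR_{W'}\to\sR_W$ is $n$-trivial if and only if $m_{W'}\to m_W$ is.

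Assume i). Then $m_W$ is covered by sheaves. By Lemma \ref{lem:gen} iii), there is a unit cover such that each $m_{W_i}\to m_W$ factors through a sheaf. These maps are $n$-trivial.

Assume ii), and apply it $n$ times. We obtain a unit cover $(W_i)$ of $W$ such that each $m_{W_i}\to m_W$ is a composite of $n$ maps which are $n$-trivial. By Lemma \ref{lem:triv}, each factors through a sheaf. By Lemma \ref{lem:gen} ii), $m_W$ is covered by sheaves, and by i) of that lemma so is every object of $\Et_n([\G])$. Now use Proposition \ref{prop:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
On a topological space, the stalk functors preserve homotopy sheaves and are jointly conservative on truncated stacks. So $n$-triviality can be tested on stalks, which are computed in Proposition \ref{prop:m}.
\end{proof}

\begin{cor}\label{cor:nonarch}
Let $K$ be a topological group whose open subgroups form a neighborhood basis of the identity, acting on a topological space $X$. Then $L_n$ is an equivalence for $[X/K]$ for all finite $n$.
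\end{cor}

\begin{proof}
For an open subgroup $K'$ and an open $V\subseteq X$, the restriction $(K'\ltimes X)|_V$ is an open subgroupoid of $K\ltimes X$. These form a neighborhood basis at every unit. If $W'$ is a subgroupoid, then $R_{W'}(y)$ is the nerve of an equivalence relation, so its components are contractible.
\end{proof}

\section{Differentiable Stacks}\label{sec:diff}
In this section spaces are manifolds, and $\G$ is a Lie groupoid with source fibers of dimension $r$. For a manifold $T$, the $\infty$-topos $\St_\infty(T)$ is locally of finite homotopy dimension. So it is Postnikov complete, and equivalences in it are detected on stalks \cite[7.2.3.6, 7.2.1.10]{HTT}.

\subsection{Vanishing cycles}
Here the Rips complexes can be replaced by the source fibers themselves. The next proposition is an equivariant form of base change for submersions; compare \cite[\S3]{Vol}.

\begin{prop}\label{prop:c}
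For every open $U\subseteq\G_0$ there is $c_U\in\E(\X)$ with $\Hom(c_U,F)\simeq F(U)$ for all $F\in\E(\X)$. This property persists after any base change $\sT\to|\G|$. The stalk of $c_U$ at $y\in\G_0$ is the homotopy type of $\G(y,U)$, naturally in $U$.
\end{prop}

\begin{proof}
The pullback of $U\to|\G|$ to $\G_0$ is the submersion $s:Y=t^{-1}(U)\to\G_0$. Let $\cQ$ be the poset of open sets $Q\subseteq Y$ which are isomorphic over $\G_0$ to $s(Q)\times\RR^r$. These form a basis of $Y$, so those containing a given point form a cofiltered poset. For any manifold $T\to\G_0$, it follows by looking at stalks that $\colim_QQ_T$ is terminal in $\St_\infty(Y_T)$.

Inverse image along a projection $V\times\RR^r\to V$ is fully faithful \cite[\S A.2]{HA}. Thus, for a stack $F$ on $T$,
$$F(Y_T)\simeq\lim_QF(Q_T)\simeq\lim_QF(s(Q)_T).$$
Apply Lemma \ref{lem:univ} with $n=\infty$ and $K=\colim_Qs(Q)$. The stalk $K_y$ is the colimit of the homotopy types of the fibers $Q_y$. By the Seifert--van Kampen theorem \cite[A.3.1]{HA}, this is the homotopy type of $Y_y=\G(y,U)$.
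\end{proof}

\begin{lem}\label{lem:point}
Let $n<\infty$. Condition $(V_n)$ holds at $x$ if and only if, for each $F\in\Et_n(\X)$, every point of the stalk $F_x$ lifts to $E_x$ for some sheaf $E$ over $F$. In particular, $(V_n)$ depends only on the point of $\X$ defined by $x$, and can be tested in any open substack containing this point.
\end{lem}

\begin{proof}
We have $F_x=\colim_{U\ni x}\Hom(c_U,F)$. Assume $(V_n)$, and represent a point of $F_x$ by a map $c_{U_0}\to F$. Choose $U_0\supseteq\dots\supseteq U_n\ni x$ such that each $c_{U_j}\to c_{U_{j-1}}$ is $n$-trivial. By Lemma \ref{lem:triv}, the map $c_{U_n}\to F$ factors through a sheaf.

Conversely, lift the canonical point of $(\tau_nc_U)_x$ to a sheaf $E$ over $\tau_nc_U$. For small $V\ni x$, the map $c_V\to\tau_nc_U$ then factors through $E$. Taking stalks at all points $y$ gives $(V_n)$.
\end{proof}

Covers are detected on stalks, so this lemma and Proposition \ref{prop:cover} prove Theorem \ref{Cthm} for finite $n$. The passage to $n=\infty$ is not formal, as Example \ref{ex:padic} shows. It rests on the following theorem, whose proof occupies Appendix \ref{app:B}.

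\begin{thm}\label{thm:infty}
If $\X$ is a differentiable stack and $L_n$ is an equivalence for all finite $n$, then $L_\infty$ is an equivalence.
\end{thm}

\subsection{Transversals and stabilization}
Let $x\in\G_0$, with isotropy group $\G_x$. By a \emph{transversal} at $x$ we mean a submanifold $T\cong\RR^q$ through $x$ which is complementary to the orbit at $x$ and transverse to every orbit it meets. Transversals exist. The restriction $\h=\G|_T$ is a Lie groupoid presenting an open substack of $\X$, and its source fibers have dimension $\dim\G_x$.

If a Lie groupoid has a Hausdorff space of objects, then its source fibers are Hausdorff. Indeed, suppose that a net $h_i$ in $s^{-1}(y)$ converges to both $h$ and $h'$. Then $t(h)=t(h')$, and the constant net $\one_y=h_i^{-1}h_i$ converges to $h^{-1}h'$. As points are closed, $h=h'$.

The Lie algebroid of $\h$ is a trivial vector bundle, so right translation trivializes the tangent bundle of each source fiber of $\h$. These fibers are therefore parallelizable Hausdorff manifolds. In particular they carry Riemannian metrics, and their components are second countable.

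\begin{prop}\label{prop:stab}
Let $d=\dim\G_x$. If $(V_{\nu(d)})$ holds at $x$, then $(V_n)$ holds at $x$ for every finite $n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:point} we may work with $\h=\G|_T$. If $d=0$, its source fibers are discrete and there is nothing to prove. Otherwise put $\nu=\nu(d)\ge1$. Given $U_0\ni x$, choose $U_0\supseteq\dots\supseteq U_\nu\ni x$ such that all maps $\h(y,U_j)\to\h(y,U_{j-1})$ are $\nu$-trivial. Let $C$ be a component of $\h(y,U_\nu)$.

We claim that $C$ has the homotopy type of a CW complex of dimension at most $\nu$. This is clear if $\nu=d$. It also holds if $C$ is not compact, since a connected non-compact $d$-manifold has the homotopy type of a complex of dimension at most $d-1$.

Suppose then that $d\notin\{0,1,3,7\}$ and that $C$ is compact. Then $C$ is also a component of $\h(y,U_{\nu-1})$, so it is $(d-1)$-connected. Thus $C$ is a parallelizable homotopy $d$-sphere. The normal bundle of the diagonal in $C\times C$ is trivial, and the resulting Pontryagin--Thom map $C\times C\to S^d$ has degree $\pm1$ on each factor. So $S^d$ is an $H$-space. By Adams' theorem \cite{Ad}, this forces $d\in\{0,1,3,7\}$, a contradiction. The claim follows.

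By Lemma \ref{lem:triv}, the map $C\to\tau_\nu\h(y,U_0)$ is null-homotopic. By the claim and obstruction theory, so is $C\to\h(y,U_0)$. Hence $\h(y,U_\nu)\to\h(y,U_0)$ is $n$-trivial for all $n$ and all $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Only $n=\infty$ remains. By Theorem \ref{thm:infty}, it suffices to see that $(V_\infty)$ holds at $x$ if all $(V_n)$ with $n$ finite do. Let $U_0\ni x$ be a coordinate ball. The arguments preceding Proposition \ref{prop:stab} show that the components of $\G(y,U_0)$ are second countable Hausdorff $r$-manifolds. The last paragraph of its proof now applies to $\G$, with $r$ in place of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
The function $\nu$ is non-decreasing. So the first assertion follows from Theorem \ref{Cthm}, Proposition \ref{prop:stab} and Theorem \ref{thm:infty}. Optimality is shown by Examples \ref{ex:sphere}, \ref{ex:groups} and \ref{ex:oct}.
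\end{proof}

\subsection{Proper and regular groupoids}
A Lie groupoid is \emph{regular} if the dimension of its orbits is locally constant. It is \emph{proper} if it is Hausdorff and second countable and the map $(s,t)$ is proper.

\begin{cor}\label{cor:iso}
If $L_n$ is an equivalence, then $\pi_k(\G_x)=0$ for all $x$ and all $1\le k\le n$. The converse holds if $\G$ is regular or proper. In particular, for proper $\G$:
\begin{itemize}
\item[i)] for $n=1,2$, the functor $L_n$ is an equivalence if and only if every isotropy group has simply connected identity component;
\item[ii)] for $3\le n\le\infty$, it is an equivalence if and only if $[\G]$ is an orbifold.
\end{itemize}
\end{cor}

\begin{proof}
We may assume that $n$ is finite. Let $\h$ be the restriction to a transversal at $x$. For every $U\ni x$, the group $\G_x$ is open and closed in $\h(x,U)$. This proves the first assertion.

If $\G$ is regular, then $\h$ has zero-dimensional orbits. So every component of $\h(y,U)$ is diffeomorphic to the identity component of $\G_y$, and the converse follows.

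If $\G$ is proper, the linearization theorem \cite{CS} identifies a neighborhood of $x$ in $\X$ with $[D/\G_x]$, where $D$ is a ball about the origin in an orthogonal representation of the compact group $\G_x$. For this action groupoid and a concentric ball $U$, the space of arrows from $y$ into $U$ is $\G_x$ or is empty. Again the converse follows.

Finally, $\pi_2$ of a Lie group vanishes, and a compact Lie group with $\pi_1=\pi_3=0$ is finite.
\end{proof}

\section{Examples and Optimality}\label{sec:ex}

\subsection{The bound $\nu(d)$}
For each $d\ge1$, we give a differentiable stack with isotropy groups of dimension at most $d$ for which $L_n$ is an equivalence exactly when $n<\nu(d)$. By Proposition \ref{prop:stab}, points with discrete isotropy impose no condition.

\begin{ex}\label{ex:sphere}
For $d\ge2$, let $\RR^d$ act on $S^d=\RR^d\cup\{\infty\}$ by translations. This action is conformal, hence smooth. Only $\infty$ has non-trivial isotropy. The sets $U_\rho=\{|z|>\rho\}\cup\{\infty\}$ form a neighborhood basis of this point. The space $\G(\infty,U_\rho)$ is contractible. For $y\ne\infty$ we have $\G(y,U_\rho)\simeq S^{d-1}$, and the inclusions for varying $\rho$ are homotopy equivalences. So $L_n$ is an equivalence exactly when $n\le d-2$. This settles all $d\notin\{1,3,7\}$. It also shows that the converse in Corollary \ref{cor:iso} fails in general.
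\end{ex}

\begin{ex}\label{ex:groups}
By Corollary \ref{cor:iso}, the stacks $BS^1$ and $BSU(2)$ settle $d=1$ and $d=3$.
\end{ex}

\begin{ex}\label{ex:oct}
The sphere $S^7$ is not a Lie group, but it can degenerate to one. Identify $\RR^8$ with the octonions, with imaginary units $e_1,\dots,e_7$. The linear vector fields $Y_i(z)=e_iz$ are mutually orthogonal, have length $|z|$, and are tangent to the spheres about $0$. Put $X_i=|z|^2Y_i$. Since the $Y_i$ annihilate $|z|^2$,
$$[X_i,X_j]=|z|^4[Y_i,Y_j]=\sum_kc_{ij}^kX_k,\qquad c_{ij}^k=\big\langle[Y_i,Y_j],Y_k\big\rangle.$$
The $c_{ij}^k$ are homogeneous quadratic polynomials. Use them as structure functions for a bracket on the trivial bundle of rank $7$, with anchor given by the $X_i$. The anchor is injective away from $0$, so the Jacobi identity holds and we obtain a Lie algebroid.

By Debord's theorem \cite{Deb} (see also \cite{CF}), a Lie algebroid whose anchor is injective on a dense open set is integrable. Let $\G$ be the integration with connected, simply connected source fibers. The isotropy Lie algebra at $0$ is abelian, so $s^{-1}(0)=\G_0^{\mathrm{iso}}\cong\RR^7$, where $\G_0^{\mathrm{iso}}$ denotes the isotropy group of the origin. For $y\neq0$, the target map exhibits $s^{-1}(y)$ as a connected covering of the sphere through $y$. So $s^{-1}(y)\cong S^7$, and the isotropy at $y$ is trivial.

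If $U$ is a ball about $0$, then $\G(y,U)$ is $s^{-1}(y)$ for $y\in U$ and is empty otherwise. Hence $L_n$ is an equivalence exactly when $n\le6$.
\end{ex}

\subsection{Topological examples}
\begin{ex}
Give $\QQ$ and $\QQ/\ZZ$ the topologies induced from $\RR$ and $\RR/\ZZ$, and let $W=(-\varepsilon,\varepsilon)$ with $\varepsilon\le1/3$. The Rips complex of $\QQ$ is contractible. Indeed, every finite subset of $\QQ$ lies in a finite subset whose consecutive gaps are less than $\varepsilon$, and the Rips complex of such a set is contracted by repeatedly moving the least vertex to its successor. The Rips complex of $\QQ/\ZZ$ is the quotient of that of $\QQ$ by the free action of $\ZZ$. So it is a homotopy circle, and the inclusions for varying $\varepsilon$ are equivalences. Thus every $L_n$ with $n$ finite is an equivalence for $B\QQ$, while $L_1$ is not an equivalence for $B(\QQ/\ZZ)$.
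\end{ex}

\begin{ex}\label{ex:padic}
For $\X=B\ZZ_p$, the $p$-adic integers, the open subgroups have Rips complexes with contractible components, and all $L_n$ with $n$ finite are equivalences. The $\infty$-topos $\E(\X)$ has a conservative point, so it is hypercomplete. But $\St_\infty(\X)$ is not hypercomplete, by Wieland's example \cite[7.2.2.31]{HTT}. So $L_\infty$ is not an equivalence.
\end{ex}

\begin{ex}
Openness cannot be dropped from Theorem \ref{Bthm}. Let $P$ be a finite connected poset. Let $P^-$ and $P^+$ be obtained by adding a least element $\bot$ and a greatest element $\top$, respectively. We give posets the topology whose open sets are the up-sets, so that stacks on them are covariant functors. Let $\G$ be the equivalence relation on $P^-\amalg P^+$ which identifies the two copies of $P$. Its arrow space is $P^-\amalg P^+\amalg P\amalg P$. The units are open in this space, so the condition of Theorem \ref{Bthm} holds for every $n$.

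The stack $[\G]$ is the pushout $P^-\amalg_PP^+$. So an object of $\E([\G])$ is a functor $F$ on $P$ together with maps $F(\bot)\to\lim_PF$ and $\colim_PF\to F(\top)$. On $n$-truncated objects, evaluation at $\bot$ is corepresented by the object $M$ which is terminal on $P^-$ and has $M(\top)=\tau_n|P|$. The other evaluation functors are corepresented by sheaves. If $M$ is covered by sheaves, then it is a retract of a sheaf. By Proposition \ref{prop:cover}, $L_n$ is therefore an equivalence if and only if the nerve $|P|$ is $n$-connected.
\end{ex}

\appendix
\section{Proof of Lemma \ref{lem:comp}}\label{app:A}
First suppose that $\sC$ is closed under finite limits. Its inclusion extends to a left exact functor $L$ from stacks on $\sC$ to $\E$, with right adjoint $\Gamma F=\Hom(-,F)$ \cite[6.2.3.20]{HTT}. The functor $\Gamma$ preserves covers $(F_j\to F)$ of $n$-truncated objects. Indeed, for $C\to F$ with $C\in\sC$, the objects $C\times_FF_j$ are covered by objects of $\sC$, and together these cover $C$.

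Let $\alpha:\Phi\to\Psi$ be either the unit or the counit, restricted to $n$-truncated objects. Both $\Phi$ and $\Psi$ are left exact and preserve covers, and $\alpha$ is an equivalence on objects of $\sC$. Cover an $n$-truncated $F$ by objects $C_i$ of $\sC$. This shows that $\alpha_F$ is an epimorphism. Moreover, $\Phi F\times_{\Psi F}\Phi F$ is covered by the objects $\Psi(C_i\times_FC_j)$, and the pullback of the diagonal of $\alpha_F$ to such an object is $\alpha_{C_i\times_FC_j}$. By induction, all iterated diagonals of all $\alpha_F$ are epimorphisms. So $\alpha$ is an equivalence.

In general, let $\sD$ be the closure of $\sC$ under finite limits, and $u:\sC\to\sD$ the inclusion. A covering sieve in $\sD$ on an object of $\sC$ restricts to a covering sieve in $\sC$. Hence restriction followed by stackification is a left exact functor $u^*$ whose right adjoint $u_*$ is right Kan extension. The functor $u_*$ is fully faithful because $u$ is. Since every object of $\sD$ is covered by objects of $\sC$, the functor $u^*$ reflects epimorphisms. For an $n$-stack $F$ on $\sD$, the unit $F\to u_*u^*F$ is a truncated map inverted by $u^*$. So it and its iterated diagonals are epimorphisms, and it is an equivalence. Thus restriction identifies $n$-stacks on $\sD$ with $n$-stacks on $\sC$. \qed

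\section{Proof of Theorem \ref{thm:infty}}\label{app:B}
Put $\E=\E(\X)$ and $\F=\St_\infty(\X)$. Replacing the atlas by a disjoint union of charts, we may assume that $\G_0$ is Hausdorff. Let $m$ be its dimension and $r$ that of the source fibers.

Inverse images commute with truncation, so by \eqref{eq:E} the $\infty$-topos $\E$ is Postnikov complete: $\E\simeq\lim_k\E_{\le k}$. By hypothesis, $L$ identifies $\lim_k\F_{\le k}$ with $\lim_k\E_{\le k}$. It therefore suffices to prove that $\F$ is Postnikov complete.

\begin{lem}\label{lem:hyper}
For every differentiable stack, $\F$ is hypercomplete.
\end{lem}

\begin{proof}
The sets $V_j\subseteq\G_0$ on which the orbits have dimension at least $j$ form a finite filtration by invariant open subsets. They decompose $\F$ into locally closed subtopoi $\F_j$. The restrictions to an open subtopos and to its closed complement are jointly conservative, so it suffices to show that each $\F_j$ is hypercomplete. Open and closed subtopoi are topological localizations. Hence $\F_j$ is $1$-localic, and its topos of sheaves is $\B(\G|_Z)$, where $Z=V_j\setminus V_{j+1}$.

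Let $T$ be a transversal at a point of $Z$, and $\h'=\G|_{T\cap Z}$. Then $\B\h'$ is an open subtopos of $\B(\G|_Z)$, and these subtopoi cover. The identity components of the source fibers of the Lie groupoid $\G|_T$ form an open subgroupoid. Let $\K\subseteq\h'$ be its restriction to $T\cap Z$. The orbits of $\G|_T$ through $T\cap Z$ have dimension zero, so $\K$ is a bundle of connected groups.

As $\K$ is open in $\h'$, the space of cosets $E=\h'_1/\K$ is an equivariant sheaf covering the terminal object, and $\B\h'/E\simeq\B\K$. Connected groups act trivially on discrete sets, so $\B\K=\Sh(T\cap Z)$. A slice of a $1$-localic $\infty$-topos over a sheaf is $1$-localic. Therefore $\F_j/E\simeq\St_\infty(T\cap Z)$. This is hypercomplete, since $T\cap Z$ is a subspace of a Euclidean space \cite[7.2.3.6, 7.2.1.12]{HTT}. The objects $E$ cover the terminal object of $\F_j$, so $\F_j$ is hypercomplete.
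\end{proof}

Let $c=c_{\G_0}$ be as in Proposition \ref{prop:c}. Call a sheaf $E\in\B\G$ \emph{good} if it admits a map to $\tau_rc$. The object $\tau_rc$ covers the terminal object, and by hypothesis it is covered by sheaves. So every sheaf is covered by good ones.

\begin{lem}\label{lem:cd}
If $E$ is good and $A$ is an abelian group in $\B\G/E$, then $H^q(\F/E,A)=0$ for $q>m+1$.
\end{lem}

\begin{proof}
Since $L$ is an equivalence on truncated objects, we may compute in $\E$. Let $\ZZ[c]$ be the free connective $\ZZ$-module on $c$. Its stalks are the singular chain complexes of the source fibers, which are Hausdorff $r$-manifolds. So $\ZZ[c]$ is $r$-truncated. The canonical map from $c$ to the fiber over $1$ of the augmentation $\ZZ[c]\to\ZZ$ therefore factors through $\tau_rc$. Hence the augmentation splits over $E$, and
$$H^q(E,A)\longrightarrow H^q(E\times c,A)$$
is injective.

Let $E_0\to\G_0$ be the \'etal\'e space of $p^*E$, and put $\sT=|\G\ltimes E_0|$. Then $\E(\sT)=\E/E$ and $\sT\times_{|\G|}\G_0=E_0$. By the base change property in Proposition \ref{prop:c}, $H^q(E\times c,A)=H^q(E_0,A)$.

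The space $E_0$ is locally homeomorphic to $\RR^m$, although it need not be Hausdorff. On $\RR^m$, every abelian sheaf has a flabby resolution of length at most $m+1$ \cite[Proposition 3.2.2]{KS}. Consequently, truncating the Godement resolution of $A$ on $E_0$ at length $m+1$ gives a resolution whose last term is locally flabby. A locally flabby sheaf is flabby. Thus $H^q(E_0,A)=0$ for $q>m+1$.
\end{proof}

We finish with the usual obstruction argument for Postnikov towers. Put $N=m+1$. Let $(X_k)$ be a tower in $\F$ with $X_k\simeq\tau_kX_{k+1}$, and let $X=\lim_k X_k$.

Let $E$ be good and $k\ge N$. The pullback of $X_{k+1}\to X_k$ along a map $E\to X_k$ is a $(k+1)$-gerbe, banded by an abelian sheaf $A$ over $E$. Such gerbes are classified by $H^{k+2}(E,A)$ \cite[\S7.2.2]{HTT}, which vanishes by Lemma \ref{lem:cd}. So the gerbe is trivial, and its space of sections has
$$\pi_i=H^{k+1-i}(E,A)=0\qquad\text{for }0\le i\le k-N.$$
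Thus the fibers of $X_{k+1}(E)\to X_k(E)$ are $(k-N)$-connected. By the Milnor sequence, so are the fibers of $X(E)\to X_k(E)$.

Every sheaf is covered by good ones, so $X\to X_k$ has $(k-N)$-connected fibers in $\F$. Hence $\tau_jX\simeq X_j$ for all $j$. This says that the right adjoint of $\F\to\lim_k\F_{\le k}$ is fully faithful. The functor $\F\to\lim_k\F_{\le k}$ is conservative by Lemma \ref{lem:hyper}, so it is an equivalence. \qed

\begin{thebibliography}{99}

\bibitem{Ad}
J.~F. Adams.
\newblock On the non-existence of elements of Hopf invariant one.
\newblock {\em Ann. of Math. (2)}, 72:20--104, 1960.

\bibitem{BL}
J.~Bernstein and V.~Lunts.
\newblock {\em Equivariant sheaves and functors}.
\newblock Lecture Notes in Mathematics 1578. Springer, 1994.

\bibitem{Car}
D.~Carchedi.
\newblock Sheaf theory for \'etale geometric stacks.
\newblock arXiv:1011.6070, 2010.

\bibitem{Car2}
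D.~Carchedi.
\newblock Higher orbifolds and Deligne--Mumford stacks as structured infinity-topoi.
\newblock {\em Mem. Amer. Math. Soc.}, 264, 2020. arXiv:1312.2204.

\bibitem{CF}
M.~Crainic and R.~L. Fernandes.
\newblock Integrability of Lie brackets.
\newblock {\em Ann. of Math. (2)}, 157:575--620, 2003.

\bibitem{CS}
M.~Crainic and I.~Struchiner.
\newblock On the linearization theorem for proper Lie groupoids.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 46:723--746, 2013.

\bibitem{Deb}
C.~Debord.
\newblock Holonomy groupoids of singular foliations.
\newblock {\em J. Differential Geom.}, 58:467--500, 2001.

\bibitem{vE}
W.~T. van Est.
\newblock Local and global groups I, II.
\newblock {\em Indag. Math.}, 24:391--425, 1962.

\bibitem{FM}
R.~L. Fernandes and D.~Michiels.
\newblock Associativity and integrability.
\newblock arXiv:1803.10412, 2018.

\bibitem{JT}
A.~Joyal and M.~Tierney.
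\newblock An extension of the Galois theory of Grothendieck.
\newblock {\em Mem. Amer. Math. Soc.}, 51(309), 1984.

\bibitem{KS}
M.~Kashiwara and P.~Schapira.
\newblock {\em Sheaves on manifolds}.
\newblock Grundlehren der mathematischen Wissenschaften 292. Springer, 1990.

\bibitem{HTT}
J.~Lurie.
\newblock {\em Higher topos theory}.
\newblock Annals of Mathematics Studies 170. Princeton University Press, 2009.

\bibitem{HA}
J.~Lurie.
\newblock {\em Higher algebra}, 2017.

\bibitem{Moe}
I.~Moerdijk.
\newblock The classifying topos of a continuous groupoid. I.
\newblock {\em Trans. Amer. Math. Soc.}, 310:629--668, 1988.

\bibitem{Vol}
M.~Volpe.
\newblock The six operations in topology.
\newblock arXiv:2110.10212, 2021.

\end{thebibliography}

\end{document}
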